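\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Area forms and fold counts of four-colorings of flat cone spheres}
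\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the patterns of black and white polygons on flat cone spheres that arise from four-colorings of triangulations, and we settle three conjectures of Schwartz. We first prove that the area form on a four-dimensional cone of colorings has signature $(1,3)$, as a case of a result for arbitrary cone angles below $2\pi$. Then we show that such a cone need not inject into Thurston's moduli space. Finally we prove that every triangulation with degree sequence $6,\dots,6,2,2,2$ has a four-coloring whose number of folds is at most a constant times the square root of its area.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a classical observation of Heawood \cite{He}, four-coloring the vertices of a triangulated sphere amounts to finding a {\it good coloring} of its triangles. This is a coloring in black and white such that at each vertex the numbers of black and of white triangles agree modulo $3$. If all degrees are at most $6$, then the triangulations are lattice points in the moduli spaces of flat cone spheres of Thurston \cite{Th}. These spaces are complex hyperbolic because the area is a Hermitian form with one positive direction. Bavard and Ghys \cite{BG} found the real counterpart: on convex $n$-gons with fixed angles the area has signature $(1,n-3)$. Schwartz \cite{S1,S2} began to study good colorings in families over Thurston's spaces and stated several conjectures about them. In this paper, we prove two of these and disprove a third.

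Throughout, a {\it flat cone sphere} is an oriented sphere with a flat metric that has $n\ge3$ cone points, all of angle less than $2\pi$. We work in the following setting.

\begin{definition}
A {\it folding pattern} is an edge-to-edge decomposition of a flat cone sphere into black and white convex polygons, with angles in $(0,\pi)$, such that every edge separates the two colors and at every vertex the black angles and the white angles have the same sum. It is {\it generic} if the cone points have degree $2$ and all other vertices have degree $4$.
\end{definition}

Let $\calE$ be the set of edges of a folding pattern. Keeping all angles fixed, let $W\subseteq\R^{\calE}$ be the space of signed edge lengths for which every polygon closes up, and let $Q$ be the quadratic form on $W$ given by the sum of the signed areas. The cone $\calC:=W\cap\R_{>0}^{\calE}$ parametrizes the patterns with the given combinatorics and angles. Forgetting the pattern gives a map
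\begin{equation}\label{eqnforget}
\PP\calC\longrightarrow\PP\calM
\end{equation}
to the space of flat cone spheres with labeled cone points of the given angles, up to orientation-preserving similarity.

The {\it nice colorings} of \cite{S2} are the generic folding patterns with six cone points of angle $\frac{4\pi}{3}$ in which all polygons have angles $\frac\pi3$ or $\frac{2\pi}3$. For these, the integer points of $\calC$ are good colorings of triangulations, and the quadratic form of \cite{S2} is $4\sqrt3\,Q$. Schwartz proved that $\dim(\calC)\ge4$, and an example of Fu and Taha, recorded in \cite{S2}, shows that the dimension can be larger. Based on many computations, he conjectured that $Q$ has signature $(1,3)$ whenever $\dim(\calC)=4$ \cite[Conjecture 1.3]{S2}. Our first result proves this, and it covers all angles and all dimensions of $\calC$.

\begin{theorem}\label{thmsignature}
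For a generic folding pattern with $n$ cone points, $Q$ has exactly one positive and exactly $n-3$ negative eigenvalues. If $\dim(\calC)=n-2$, then $Q$ is non-degenerate and \eqref{eqnforget} is a totally geodesic immersion of a real hyperbolic polyhedron. In particular, \cite[Conjecture 1.3]{S2} is true.
\end{theorem}

\begin{example}
Glue a black convex $n$-gon to its white mirror image. This is a generic folding pattern, and $Q$ is twice the area of the $n$-gon. In this case Theorem \ref{thmsignature} gives the signature found in \cite{BG}.
\end{example}

Schwartz also conjectured that \eqref{eqnforget} is injective for nice colorings with $\dim(\calC)=4$ \cite[Conjecture 1.4]{S2}. However, a real geodesic which passes close to a cusp of $\PP\calM$ can cross itself, and we show that this happens inside a cone of colorings.

\begin{theorem}\label{thminjective}
There is a nice coloring with $20$ polygons and $\dim(\calC)=4$ for which \eqref{eqnforget} is not injective. In particular, \cite[Conjecture 1.4]{S2} is false.
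\end{theorem}

We finally turn to the number $f$ of {\it folds} of a good coloring, that is, of edges between triangles of different colors. Let $\alpha:=e^{\pi i/3}$ and $\Lambda:=\Z[\alpha]$. For $\beta\in\Lambda\setminus\{0\}$, let $G_\beta$ be generated by the rotations of order $3$ about the points of $\beta\Lambda$, and let $\calT(\beta)$ be the quotient by $G_\beta$ of the tiling of $\C$ by unit equilateral triangles. These are the triangulations with degree sequence $6,\dots,6,2,2,2$ \cite[Section 1.2]{S1}, and $\calT(\beta)$ has $|\calT(\beta)|=2|\beta|^2$ triangles.

Schwartz \cite{S1} proved that $f^2\ge3|\calT(\beta)|$ for every good coloring. Using continued fractions, he also constructed colorings for which $f^2/|\calT(\beta)|$ stays bounded along the approximants of a quadratic irrational. For other parameters, such as $\beta=1+m\alpha$, the number of folds of his colorings is proportional to the area. He conjectured that a uniform bound can nevertheless be achieved \cite[Conjecture 1.4]{S1}; see \cite{FDRP} for recent work on a companion conjecture about lower bounds. We prove the uniform bound. We also show that patterns of bounded complexity cannot suffice.

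\begin{theorem}\label{thmfolds}
The following hold:
\begin{enumerate}
\item[\rm(1)] There is an absolute constant $\Omega$ such that every $\calT(\beta)$ has a good coloring with $f^2<\Omega\,|\calT(\beta)|$. In particular, \cite[Conjecture 1.4]{S1} is true.
\item[\rm(2)] If $\beta$ is primitive in $\Lambda$ and the folds of a good coloring cut $\calT(\beta)$ into $r$ regions, then $|\calT(\beta)|\le15\,r\,16^{r}$.
\end{enumerate}
\end{theorem}

The remaining sections are arranged as follows. In Section \ref{secarea}, we compare $Q$ with Thurston's Hermitian form and prove Theorem \ref{thmsignature}. In Section \ref{secinjective}, we construct the example for Theorem \ref{thminjective}. In Section \ref{secfolds}, we build colorings of $\calT(\beta)$ that depend on a free parameter and prove Theorem \ref{thmfolds}.

\section{Signed area of folding patterns}\label{secarea}

\subsection{The Hermitian area form}

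Fix a folding pattern. Let $\calF$ be its set of faces and $\calV$ the set of its vertices that are not cone points. For an open face $F$, an open edge $e$, and $v\in\calV$, let $T_F$, $T_e$, and $T_v$ be the complex lines of parallel tangent vector fields on them. At each incidence we identify these lines by parallel transport. We orient every edge so that its black face lies on the left, and we let $u_e\in T_e$ be its unit direction. The edges of any one face are then oriented coherently.

A {\it cocycle} is an element $\xi\in\bigoplus_eT_e$ with $\sum_{e\subset F}\xi_e=0$ for all $F\in\calF$. For $y\in\bigoplus_{v\in\calV}T_v$, extended by zero at the cone points, define the cocycle
\[
(dy)_e:=y_{\mathrm{head}(e)}-y_{\mathrm{tail}(e)}.
\]
The map $d$ is injective since the edges form a connected graph. Let $V$ be the space of cocycles modulo the image of $d$. By definition, $\lambda\in W$ if and only if $(\lambda_eu_e)_e$ is a cocycle. Taking its class gives an $\R$-linear map
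\[
\Phi\colon W\longrightarrow V.
\]

Consider two closed $k$-gons in $\C$ with side vectors $a=(a_1,\dots,a_k)$ and $b=(b_1,\dots,b_k)$. Parametrize them by $z$ and $w$, linearly on corresponding sides, and set
\begin{equation}\label{eqnh}
h(a,b):=\frac1{2i}\oint\ol z\,dw=\frac1{4i}\sum_{j<l}\left(\ol{a_j}b_l-\ol{a_l}b_j\right).
\end{equation}
This form is Hermitian, $h(a,a)$ is the signed area, and
\begin{equation}\label{eqnconj}
h\left(\ol a,\ol b\right)=-\ol{h(a,b)}.
\end{equation}
For a cocycle $\xi$, let $\xi_F$ be the list of its values along the counterclockwise boundary of $F$, written in a unitary coordinate on $T_F$. Define
\[
H(\xi,\eta):=\sum_{F\in\calF}h(\xi_F,\eta_F).
\]
The space $V$ is a twisted cohomology group and $H$ is a multiple of the cup product. Thus $H$ descends to $V$, and neither depends on the cell decomposition. We have $Q(\lambda)=H(\Phi\lambda,\Phi\lambda)$. We use the following result from \cite[Section 3]{Th}.

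\begin{theorem}[Thurston]\label{thmthurston}
The space $V$ has complex dimension $n-2$, and $H$ has signature $(1,n-3)$. The class of the cocycle of edge vectors gives local coordinates on $\PP\calM$ with values in the complex hyperbolic space of positive lines in $V$.
\end{theorem}

\subsection{Reality of the Hermitian form}

We need the derivative of the folding map. This map appears in \cite[Section 3.3]{S2} and, under the name origami map, in the theory of dimers \cite{CLR}.

\begin{lemma}\label{lemfolding}
There are isometries $R_F\colon T_F\to\C$, complex linear for black $F$ and antilinear for white $F$, such that the two faces of each edge $e$ send $u_e$ to the same number $w_e$.
\end{lemma}

\begin{proof}
Choose $R_F$ on one face. The conditions determine how to continue it across an edge. As we go around a vertex, the image of the outgoing edge direction turns by $\theta$ at a black corner of angle $\theta$ and by $-\theta$ at a white one. So we come back to the map we started with. Since the sphere is simply connected, the continuation does not depend on the path.
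\end{proof}

The black and the white parts have the same area, a fact which \cite[Section 3.1]{S1} attributes to Rafi in the case of triangulations. The next result comes from the Hermitian version of this identity.

\begin{proposition}\label{propreal}
For any folding pattern, $H$ takes real values on $U\times U$, where $U:=\Phi(W)$. Moreover, $\dim_\R(U)\le n-2$, and $H|_U$ has signature $(1,\dim_\R(U)-1)$.
\end{proposition}

\begin{proof}
Let $\lambda,\mu\in W$, with cocycles $\xi=(\lambda_eu_e)_e$ and $\eta=(\mu_eu_e)_e$. By Lemma \ref{lemfolding}, $(\lambda_ew_e)_e$ and $(\mu_ew_e)_e$ are ordinary $\C$-valued cocycles on the sphere. Hence they are the increments of two continuous functions $z$ and $w$ on the union of the edges, linear on each edge. If we sum $\oint_{\partial F}\ol z\,dw$ over all faces, then every edge occurs once in each direction. With \eqref{eqnh} and \eqref{eqnconj}, this gives
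\[
0=\sum_{F\in\calF}h(R_F\xi_F,R_F\eta_F)=\sum_{F\text{ black}}h(\xi_F,\eta_F)-\sum_{F\text{ white}}\ol{h(\xi_F,\eta_F)}.
\]
Therefore $H(\xi,\eta)=2\re\sum_{F\text{ black}}h(\xi_F,\eta_F)$ is real.

The edge lengths of the given pattern yield $\xi_0\in U$ with $H(\xi_0,\xi_0)>0$. As $H$ is real on $U$, we have $U=\R\xi_0\oplus U_0$ with $U_0:=\{\xi\in U:H(\xi_0,\xi)=0\}$. By Theorem \ref{thmthurston}, $U_0$ is negative definite, which gives the signature. An orthogonal basis of $U$ consists of pairwise $H$-orthogonal vectors of non-zero norm. It is thus linearly independent over $\C$, and $\dim_\R(U)\le n-2$.
\end{proof}

\subsection{Deformations that preserve the metric}

We next bound the dimension of $U$ from below. For this, we show that each motion of the pattern on a fixed sphere forces a linear relation among the closing conditions. The construction is similar to Maxwell's reciprocal figures.

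\begin{proposition}\label{propdimension}
For a generic folding pattern, we have $\dim_\R(U)\ge n-2$.
\end{proposition}

\begin{proof}
All dimensions in this proof are real. Counting degrees and using Euler's formula, we obtain
\[
|\calE|=2|\calV|+n,\qquad|\calF|=|\calV|+2.
\]
The space $W$ is the kernel of the map
\[
\R^{\calE}\longrightarrow\C^{\calF},\qquad\lambda\longmapsto\Big(\pm\sum_{e\subset F}\lambda_ew_e\Big)_{F\in\calF},
\]
where the sign is $+$ for black and $-$ for white faces. The orthogonal complement of its image is
\[
X:=\left\{s\in\C^{\calF}:s_F-s_{F'}\in i\R w_e\text{ whenever $e$ separates $F$ and $F'$}\right\}.
\]
It follows that
\begin{equation}\label{eqndimW}
\dim(W)=|\calE|-2|\calF|+\dim(X)=n-4+\dim(X).
\end{equation}
On the other hand, $d$ identifies $\ker(\Phi)$ with
\[
Y:=\Big\{y\in\bigoplus_{v\in\calV}T_v:(dy)_e\in\R u_e\text{ for all }e\in\calE\Big\}.
\]

The space $X$ contains the constants $\C$. We construct an injective linear map $Y\to X/\C$. Let $y\in Y$. To the dual edge that crosses $e$ from $F$ to $F'$, assign the number
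\begin{equation}\label{eqndual}
(R_{F'}-R_F)y_v,
\end{equation}
where $v$ is an end of $e$. On $T_e$, the map $R_{F'}-R_F$ sends $u_e$ to $0$ and $iu_e$ to $\pm2iw_e$. So \eqref{eqndual} lies in $i\R w_e$, and it does not depend on the choice of the end because $y\in Y$. Around a vertex in $\calV$ the numbers \eqref{eqndual} form a telescoping sum, and around a cone point they vanish. They thus define a cocycle on the dual cell decomposition of the sphere, and hence equal $s_{F'}-s_F$ for some $s\in X$ that is unique up to a constant. If $s$ is constant, then each $y_v$ is parallel to all edges at $v$. Since the angles lie in $(0,\pi)$, this forces $y=0$.

We conclude that $\dim(X)\ge\dim(Y)+2$. By \eqref{eqndimW}, $\dim(U)=\dim(W)-\dim(Y)\ge n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsignature}]
By Propositions \ref{propreal} and \ref{propdimension}, $U$ has dimension $n-2$ and $H|_U$ has signature $(1,n-3)$. The form $Q$ is its pullback under the surjection $\Phi\colon W\to U$, which gives the first claim. If $\dim(W)=n-2$, then $\Phi$ is an isometry from $(W,Q)$ onto $U$. We have $V=U\oplus iU$, and complex conjugation with respect to $U$ acts isometrically on the space of positive lines in $V$. Its fixed set is totally geodesic and equals the real hyperbolic space of $U$. In the coordinates of Theorem \ref{thmthurston}, the map \eqref{eqnforget} is induced by $\Phi$, and the second claim follows.
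\end{proof}

\begin{remark}
The proof identifies the radical of $Q$ with $Y$. So $\dim(\calC)>n-2$ holds exactly if the edges can be moved parallel to themselves without changing the flat sphere. This characterizes the degeneracy first observed by Fu and Taha.
\end{remark}

\section{Self-intersections of cones of colorings}\label{secinjective}

\subsection{A family of nice colorings}

Fix an integer $k\ge1$. For $s,t>0$, set
\[
\gamma:=t+s\alpha,\qquad\delta:=s(\ol\alpha-\alpha).
\]
Take the black trapezoid with vertices $0$, $-s\alpha$, $t+s\ol\alpha$, $t$, together with its white mirror image in the long base, which has vertices $-s\alpha$, $\delta$, $t+\delta$, $t+s\ol\alpha$. Their union is a centrally symmetric hexagon, whose translates by $\Z\gamma+\Z\delta$ tile the plane. At each vertex three hexagons meet, and exactly one of the three corners is bisected by a long base. So the four trapezoids there alternate in color and have angles $\frac\pi3,\frac\pi3,\frac{2\pi}3,\frac{2\pi}3$ in this order.

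Keep the translates by $j\gamma+l\delta$ with $j\in\Z$ and $0\le l<k$, and divide by $3\gamma\Z$. The result is a cylinder made of $6k$ trapezoids. Its upper boundary is the zigzag through the points $j\gamma$ and $j\gamma+t$, where the interior angles are $\frac{2\pi}3$ and $\frac{4\pi}3$, respectively. Its lower boundary is the translate of this zigzag by $k\delta$, with the two angles exchanged. The edges of the upper boundary belong to black trapezoids, and those of the lower boundary to white ones.

Close the top with a white and the bottom with a black equiangular hexagon with sides $s,t,s,t,s,t$. This gives a nice coloring $\Sigma_k(s,t)$ with $6k+2$ polygons. Its cone points are
\begin{equation}\label{eqnconepoints}
j\gamma\quad\text{and}\quad t+k\delta+j\gamma\qquad(j\in\Z/3\Z).
\end{equation}
For fixed $k$, all $\Sigma_k(s,t)$ belong to the same cone $\calC$.

\begin{lemma}\label{lemfour}
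This cone has dimension $4$.
\end{lemma}

\begin{proof}
The closing conditions of a trapezoid say that its legs are equal and that its long base is the sum of the short base and a leg. Each black trapezoid with $l=0$ has its short base and a leg on the upper hexagon, so this hexagon determines all its sides. Each white trapezoid with $l=0$ shares its long base and a leg with those black trapezoids, so it is determined as well. Continuing with $l=1,2,\dots$, we see that $W$ injects into the four-dimensional space of side lengths of the upper hexagon. By Proposition \ref{propdimension}, $\dim(W)\ge4$.
\end{proof}

\subsection{The underlying flat spheres}

\begin{lemma}\label{lemtau}
The image of $\Sigma_k(s,t)$ in $\PP\calM$ only depends on the class in $\C/3\Z$ of
\[
\tau_k(s,t):=\frac{t+k\delta}{\gamma}=1+\frac{s\left(k-(2k+1)\alpha\right)}{t+s\alpha}.
\]
\end{lemma}

\begin{proof}
Join the three cone points of the upper hexagon by diagonals. This cuts it into an equilateral triangle of side $|\gamma|$ and three obtuse triangles. When unfolded into the plane, the obtuse triangles have vertices $j\gamma$, $j\gamma+t$, $(j+1)\gamma$, so they fill the gaps between the upper zigzag and the line $\R\gamma$. The same applies to the lower hexagon and the line $t+k\delta+\R\gamma$.

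Now divide all coordinates by $\gamma$ and write $\tau=\tau_k(s,t)$. The sphere becomes the part of $\C/3\Z$ between $\R$ and $\tau+\R$, closed off by two unit equilateral triangles. By \eqref{eqnconepoints}, their corners are the labeled points $j$ and $\tau+j$. This description only involves $\tau$ modulo $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thminjective}]
Take $k=3$. Using $\alpha^2=\alpha-1$, we have $(1+\alpha)(1+10\alpha)=-3(3-7\alpha)$. Hence
\[
\tau_3(1,1)-\tau_3(10,1)=(3-7\alpha)\left(\frac1{1+\alpha}-\frac{10}{1+10\alpha}\right)=\frac{-9(3-7\alpha)}{(1+\alpha)(1+10\alpha)}=3.
\]
The colorings $\Sigma_3(1,1)$ and $\Sigma_3(10,1)$ are different points of $\PP\calC$. By Lemma \ref{lemtau} they have the same image, and $\dim(\calC)=4$ by Lemma \ref{lemfour}.
\end{proof}

\section{Fold counts of good colorings}\label{secfolds}

\subsection{Flowers}

Let $S\subseteq\C$ be a union of unit triangles of the tiling with vertex set $\Lambda$, and let $n_S(z)$ be the number of its triangles at $z\in\Lambda$. We consider the formal sum
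\[
\dv(S):=\sum_{z\in\Lambda}n_S(z)\,(z)
\]
with coefficients in $\Z/3\Z$. It is additive on sets with disjoint interiors. For a polygon only the corners contribute, and a corner of angle $\frac{j\pi}3$ has coefficient $j$. A $G_\beta$-invariant set $S$ is the lift of the black part of a good coloring of $\calT(\beta)$ if and only if
\begin{equation}\label{eqngood}
\dv(S)=0\qquad\text{and}\qquad n_S(z)=3\ \text{ for all }z\in\beta\Lambda.
\end{equation}

For $g\in\Lambda\setminus\{0\}$, let $K(g)$ be the regular hexagon with vertices $\alpha^jg$. We define a subset $S(g)$ of it recursively; this is the capped flower of \cite[Section 2]{S1}. After multiplying $g$ by a power of $\alpha$, we may assume that $g=x+y\alpha$ with $x>0$ and $y\ge0$. If $y=0$, then $S(g)$ consists of three alternate triangles among the six equilateral triangles that form $K(g)$. If $y>0$, then set $g':=g-y$. Let $Z(g)$ be the star-shaped $12$-gon with vertices $g,g',\alpha g,\alpha g',\dots$, and let $S(g)$ consist of the unit triangles of $Z(g)$ that are not in $S(g')$.

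\begin{lemma}\label{lemflower}
The set $S(g)$ lies in $K(g)$ and is invariant under multiplication by $\alpha^2$. We have
\[
n_{S(g)}(0)=3,\qquad\dv(S(g))=\sum_{j=0}^5\left(\alpha^jg\right).
\]
\end{lemma}

\begin{proof}
The pair $(x,y)$ that belongs to $g'$ is $(x-y,y)$ if $x>y$ and $(x,y-x)$ otherwise. So the recursion follows the subtractive Euclidean algorithm and terminates. The claim is clear for $y=0$.

Let $y>0$. Since $g'-g=y\alpha^3$ and $\alpha g-g'=x\alpha^2$, the point $g'$ lies inside the triangle $0,g,\alpha g$. Thus $Z(g)\subseteq K(g)$, and $Z(g)$ has angle $\frac\pi3$ at $g$ and $\frac{4\pi}3$ at $g'$. The quadrilateral $0,\ol\alpha g',g,g'$ is the union of two triangles on opposite sides of the segment $[0,g]$, and it has angle $\frac\pi3$ at both $0$ and $g$. It is therefore convex, which gives $K(g')\subseteq Z(g)$. By induction, we obtain $n_{S(g)}(0)=6-3$ and
\[
\dv(S(g))=\sum_{j=0}^5\left(\left(\alpha^jg\right)+4\left(\alpha^jg'\right)\right)-\sum_{j=0}^5\left(\alpha^jg'\right)=\sum_{j=0}^5\left(\alpha^jg\right).\qedhere
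\]
\end{proof}

Let $\ell(g)$ be the perimeter of $S(g)$. It can be of order $|g|^2$. A standard argument from Diophantine approximation shows that it is of order $|g|$ for most points of an arithmetic progression. For $z,z'\in\Lambda$, we write $\langle z,z'\rangle:=\frac2{\sqrt3}\im(\ol zz')\in\Z$.

\begin{lemma}\label{lemprogression}
Let $\Delta\in\Lambda\setminus\{0\}$ and $0<\kappa<1$. There is a constant $C=C(\Delta,\kappa)$ with the following property. If $L\ge1$ and $g_0\in\Lambda$ satisfy $|\langle g_0,\Delta\rangle|\ge\kappa L$, then at most $\kappa L$ points $g\in g_0+\Z\Delta$ satisfy $|g|\le L$ and $\ell(g)>CL$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon\le\frac{\kappa}{2|\Delta|}$. All implied constants below are absolute. For $g\in g_0+\Z\Delta$ with $|g|\le L$, consider the condition
\begin{equation}\label{eqndioph}
|\langle m,g\rangle|\ge\varepsilon L|m|^{-\frac32}\qquad\text{for all }m\in\Lambda\text{ with }0<|m|\le\sqrt{\varepsilon L}.
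\end{equation}

We first count the exceptions. Suppose that the inequality fails for $m$ and some such $g$. The identity $\langle g,\Delta\rangle m=\langle m,\Delta\rangle g-\langle m,g\rangle\Delta$ gives $\kappa|m|\le|\langle m,\Delta\rangle|+\varepsilon|\Delta|$, and so $|\langle m,\Delta\rangle|\ge\frac\kappa2|m|$. This $m$ therefore excludes at most $1+4\kappa^{-1}\varepsilon L|m|^{-5/2}$ points of the progression. There are $O(\varepsilon L)$ values of $m$, and $\sum_{m\ne0}|m|^{-5/2}$ converges. Hence \eqref{eqndioph} fails for $O(\kappa^{-1}\varepsilon L)$ points. We fix $\varepsilon$, depending only on $\Delta$ and $\kappa$, such that this number is at most $\kappa L$.

Now assume \eqref{eqndioph}. This condition is unchanged if we multiply $g$ by $\alpha$, so let $g=x+y\alpha$ as above. Let $r_0=\max(x,y)\le L$ and $r_1=\min(x,y)$, and let $r_0,r_1,\dots,r_k$ be the non-zero remainders in the Euclidean algorithm. The perimeter of $Z(g)$ is $6(x+y)$, and the final three triangles have perimeter $9r_k$. The division of $r_{j-1}$ by $r_j$ consists of at most $r_{j-1}/r_j$ subtractions. Thus
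\begin{equation}\label{eqnperimeter}
\ell(g)\le9L+12\sum_{j=1}^k\frac{r_{j-1}^2}{r_j}.
\end{equation}
The extended Euclidean algorithm writes $r_j$ as an integer combination of $x$ and $y$ whose coefficients have absolute value at most $r_0/r_{j-1}$. So $r_j=|\langle m_j,g\rangle|$ for some $m_j\in\Lambda$ with $0<|m_j|\le2L/r_{j-1}$. If $r_{j-1}\ge2\sqrt{L/\varepsilon}$, then \eqref{eqndioph} applies to $m_j$ and yields
\[
\frac{r_{j-1}^2}{r_j}\le\frac{3}{\varepsilon}\sqrt{Lr_{j-1}}.
\]
For the other $j$ we use $r_{j-1}^2/r_j\le r_{j-1}^2<4L/\varepsilon$. Since $r_{j+2}\le r_j/2$, both parts of the sum in \eqref{eqnperimeter} are dominated by geometric series, and $\ell(g)=O(L/\varepsilon)$.
\end{proof}

\subsection{Two families of tilings}

The colorings of \cite{S1} contain one flower, whose shape is dictated by $\beta$. We place a flower at each of the three vertices of degree $2$, which leaves one parameter free.

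Write $[p,q]:=p\alpha+q\ol\alpha$, so that
\[
1=[1,1],\qquad\alpha[p,q]=[q,q-p],\qquad\left|[p,q]\right|^2=p^2-pq+q^2.
\]
For positive integers $a,b,c$, define points of $\Lambda$ by either column of the following table:
\[
\begin{array}{c|l|l}
&\text{type I}&\text{type II}\\\hline
\beta&[c-a-b,\ a+2b+2c]&[-a-b-c,\ a+2b]\\
g&[b+c,\ a+b]&[b,\ a+b]\\
P&[c-b,\ a+b+c]&[-b-c,\ a+b-c]\\
A&[-a-2b,\ c]&[-a-2b-c,\ -c]\\
D&[-b,\ a+b+c]&[-b-c,\ a+b]
\end{array}
\]
Set $B:=A+(b+c)\ol\alpha$ and $B':=\alpha(A-a\alpha)$. In both types, substituting from the table gives
\begin{equation}\label{eqnrelations}
\alpha^2(B'-\beta)=\alpha(D-\beta)=B-\beta=-g,\qquad A+B-a\alpha=(1+\ol\alpha)\beta,
\end{equation}
and
\begin{equation}\label{eqnareas}
|P|^2+2|g|^2+2b^2+4(ab+bc+ca)=|\beta|^2.
\end{equation}

Let $\Gamma$ be the group of maps $z\mapsto\alpha^jz+m$ with $m\in(1+\ol\alpha)\beta\Lambda$. It contains $G_\beta$ with index $2$. In this subsection we measure area in unit triangles, so that a fundamental domain for $\Gamma$ has area $|\beta|^2$.

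Let $K:=K(P)$ and $K':=\beta+K(g)$, and let $\Pi$ be the parallelogram $A,\,A-a\alpha,\,B-a\alpha,\,B$. By \eqref{eqnrelations}, the points $B',D,B$ are consecutive vertices of $K'$, and $K$, $K'$, and $\Pi$ are invariant under rotations in $\Gamma$ of orders $6$, $3$, and $2$, respectively. We need three more polygons. The next table lists their vertices, followed by all side vectors except the closing one:
\[
\begin{array}{c|ll|ll}
&\multicolumn{2}{l|}{\text{type I}}&\multicolumn{2}{l}{\text{type II}}\\\hline
C_0&\ol\alpha P,A,D,P;&b\ol\alpha,\ a+b,\ c\alpha&\ol\alpha P,\ol\alpha D,A,P;&c\ol\alpha^2,\ b\ol\alpha,\ a+b\\
C_1&B',\alpha A,P,D;&a\alpha^2,\ b\alpha^3,\ c\alpha^4&B',\alpha A,D;&a\alpha^2,\ b\alpha^3\\
C_2&D,A,B;&(a+b)\alpha^3,\ (b+c)\alpha^5&D,P,A,B;&c\alpha^2,\ (a+b)\alpha^3,\ (b+c)\alpha^5
\end{array}
\]
In each case the listed sides turn left, by at most $\pi$ in total. So each $C_j$ is convex and is listed counterclockwise.

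\begin{lemma}\label{lemtiling}
The images of $K$, $K'$, $\Pi$, $C_0$, $C_1$, and $C_2$ under $\Gamma$ tile the plane.
\end{lemma}

\begin{proof}
Consider the chain $\sigma:=\frac16K+\frac13K'+\frac12\Pi+C_0+C_1+C_2$. Modulo $\Gamma$, the boundary of its first three terms consists of the oriented segments
\[
\ol\alpha P\to P,\qquad B'\to D,\qquad D\to B,\qquad B\to A,\qquad\alpha A\to B'.
\]
The first three cancel the closing sides of $C_0$, $C_1$, and $C_2$. The last two cancel the side $A\to B$ of $C_2$ and the side $B'\to\alpha A$ of $C_1$. The three remaining sides of $C_0$ cancel, up to multiplication by $\alpha$, the three remaining sides of $C_1$ and $C_2$. Hence the sum of all $\Gamma$-images of $\sigma$ has no boundary, and so it covers almost every point with the same multiplicity.

This multiplicity is the area of $\sigma$ divided by $|\beta|^2$. The terms $\frac16K$ and $\frac13K'$ have areas $|P|^2$ and $2|g|^2$. From the side vectors, the other four terms have total area $2b^2+4(ab+bc+ca)$ in both types. By \eqref{eqnareas}, the multiplicity is $1$.
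\end{proof}

\begin{proposition}\label{propcoloring}
With $\beta$, $g$, and $P$ as in either column of the first table, $\calT(\beta)$ has a good coloring with
\[
f\le6(a+b+c)+\ell(P)+\ell(g).
\]
\end{proposition}

\begin{proof}
Let $N$ be the union of $K$ and the six polygons $\alpha^jC_0$. The sides of $N$ and of $\Pi$ run along edges of the unit tiling. The angles of $N$ at $A$, $D$, and $P$ are $\frac{2\pi}3$, $\frac{2\pi}3$, and $\frac{4\pi}3$. The angles of $\Pi$ at $A$ and $B$ are $\frac\pi3$ and $\frac{2\pi}3$. Let $S_0$ be the union of the $\Gamma$-images of $N$ and $\Pi$. By Lemma \ref{lemtiling},
\begin{equation}\label{eqndivisor}
\dv(S_0)=\sum_{\varphi\in\Gamma}\big((\varphi P)+2(\varphi D)+2(\varphi B)\big).
\end{equation}
Here $\sum_\varphi(\varphi P)$ lists the corners of all images of $K$, and $\sum_\varphi((\varphi D)+(\varphi B))$ lists those of all images of $K'$. The images of $K$ lie in $S_0$, while the images of $K'$ do not meet its interior.

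Under $G_\beta$, these hexagons form three orbits, represented by $K$ and $\pm\beta+K(g)$, each with a stabilizer of order $3$. Remove from $S_0$ the $G_\beta$-images of $S(P)$, and add the $G_\beta$-images of $\pm\beta+S(g)$. By Lemma \ref{lemflower} and \eqref{eqndivisor}, the resulting set is $G_\beta$-invariant and satisfies \eqref{eqngood}.

Modulo $G_\beta$, the boundaries of the images of $N$ and $\Pi$ have lengths $2(a+2b+c)$ and $2(a+b+c)$. The flowers contribute at most $\frac13(\ell(P)+2\ell(g))$. This gives the bound.
\end{proof}

\subsection{Upper and lower bounds}

It remains to choose the free parameter.

\begin{proof}[Proof of Theorem \ref{thmfolds}]
(1) Up to isomorphism, $\calT(\beta)$ does not change if $\beta$ is conjugated or multiplied by $\alpha$. So we may assume that $\beta=[-p,q]$ with $0\le p\le q$. Then $q\le|\beta|\le2q$. For the finitely many $\beta$ with $q<24$, we color the triangles alternately. Let $q\ge24$.

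If $p\le\frac23q$, then we use type I with $a=2p-q+4c$ and $b=q-p-3c$. This gives the prescribed $\beta$, and $a,b,c$ are positive for
\[
\max\left(0,\frac{q-2p}4\right)<c<\frac{q-p}3.
\]
We have
\[
g=[q-p,\,p]+c\,[-2,1],\qquad P=[p-q,\,p]+c\,[4,2].
\]
If $p>\frac23q$, then we use type II with $a=2p-q-2c$ and $b=q-p+c$. This again gives the prescribed $\beta$, and $a,b,c$ are positive for $0<c<p-\frac q2$. We have
\[
g=[q-p,\,p]+c\,[1,-1],\qquad P=[p-q,\,p]+c\,[-2,-2].
\]

In both cases $c$ ranges over an interval of length at least $\frac q{12}$, and $a+b+c\le q$. By \eqref{eqnareas}, $|g|$ and $|P|$ are at most $2q$. For the four progressions above, the values of $|\langle g_0,\Delta\rangle|$ are $p+q$, $2(p+q)$, $q$, and $2q$. We apply Lemma \ref{lemprogression} with $L=2q$ and $\kappa=\frac1{100}$. As only four values of $\Delta$ occur, the constant $C$ can be taken to be absolute. The progressions for $g$ and $P$ together exclude at most $\frac q{25}$ integers $c$, and at least $\frac q{12}-1>\frac q{25}$ are available. For a remaining $c$, Proposition \ref{propcoloring} gives $f\le(6+4C)q$. Since $|\calT(\beta)|\ge2q^2$, the claim follows.

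(2) We first show that the regions form a folding pattern. A vertex of degree $6$ on a fold has three triangles of each color. Either the fold passes straight through it, or all monochromatic sectors there have angle $\frac\pi3$ or $\frac{2\pi}3$. A vertex of degree $2$ has one triangle of each color. So each region is flat and has locally convex boundary. By the Gauss--Bonnet formula, it is a convex polygon or an annulus bounded by simple closed geodesics. The second case is impossible, because such a geodesic encloses curvature $2\pi$, which is not a multiple of $\frac{4\pi}3$.

Let $\lambda_0\in W$ be the vector of edge lengths of this pattern. Proposition \ref{propreal} with $n=3$ gives $\Phi(W)=\R\,\Phi(\lambda_0)$. Deform the image of the segment $[0,\beta]$ to a path along the edges of the pattern, and sum a cocycle along the lift of this path to the plane. This defines a linear functional on $V$ that sends $\Phi(\lambda_0)$ to $\beta$ and $\Phi(W\cap\Z^{\calE})$ into $\Lambda$. Since $\beta$ is primitive, every $\lambda\in W\cap\Z^{\calE}$ satisfies $\Phi(\lambda)\in\Z\,\Phi(\lambda_0)$. In particular, $Q(\lambda_0)\le Q(\lambda)$ unless $\Phi(\lambda)=0$.

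The sides of each region have distinct directions $\alpha^j$. In the basis $1,\alpha$, the closing conditions are therefore $2r$ equations, each with at most four non-zero coefficients, all equal to $\pm1$. By Cramer's rule and Hadamard's inequality, $W$ is spanned by integer vectors with entries of absolute value at most $4^r$. One of them, say $\lambda$, has $\Phi(\lambda)\ne0$. A region has at most $15$ pairs of sides, so \eqref{eqnh} yields
\[
\frac{\sqrt3}4|\calT(\beta)|=Q(\lambda_0)\le Q(\lambda)\le\frac{\sqrt3}4\cdot15\,r\,16^r.\qedhere
\]
\end{proof}

\begin{remark}
Both parts of Theorem \ref{thmfolds} give the correct order of magnitude. For (1) this follows from the bound $f^2\ge3|\calT(\beta)|$. For (2), the colorings of \cite{S1} attached to consecutive Fibonacci numbers have $O(\log|\calT(\beta)|)$ regions. Our proof does not determine the best value of $\Omega$.
\end{remark}

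\end{document}
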